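\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}

\title{Hedetniemi's Conjecture Holds for Almost All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}

The tensor product $G\times H$ of two graphs satisfies $\chi(G\times H)\le\min\{\chi(G),\chi(H)\}$, since a proper coloring of either factor lifts to the product. Hedetniemi conjectured in 1966 that equality always holds, and Shitov disproved this in 2019. We prove that the conjecture is nevertheless true for almost all pairs of graphs. In fact only one factor needs to be random: if $p\in(0,1)$ is constant, then with high probability $G=G_{n,p}$ satisfies $\chi(G\times H)=\min\{\chi(G),\chi(H)\}$ simultaneously for all graphs $H$ with at most $n^2/(\ln n)^{O(1)}$ vertices. For graphs $H$ of arbitrary order $N$ we prove that $\chi(G\times H)\ge\min\{\chi(H),\ \chi(G)-(\ln n)^{O(1)}\ln N\}$.

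\section{Introduction}

The tensor product $G\times H$ of finite simple graphs $G$ and $H$ has vertex set $V(G)\times V(H)$, and $(u,h)$ is adjacent to $(v,h')$ when $uv\in E(G)$ and $hh'\in E(H)$. Coloring each pair according to one of its coordinates shows that $\chi(G\times H)\le\min\{\chi(G),\chi(H)\}$. Hedetniemi \cite{Hed} conjectured in 1966 that
\begin{equation}\label{hed}
\chi(G\times H)=\min\{\chi(G),\chi(H)\}
\end{equation}
for all $G$ and $H$. El-Zahar and Sauer \cite{ES} proved (\ref{hed}) when the right side is at most $4$. It is also known for graphs whose chromatic number is nearly accounted for by their cliques \cite{BEL,DSW,Welzl}, and for graphs that attain a topological lower bound on the chromatic number \cite{SZ}. Shitov \cite{Shitov} showed that the conjecture is false in general. He and Wigderson \cite{HW} showed that it can fail by a constant factor, and Raanes \cite{Raanes} recently found graphs of arbitrarily large chromatic number whose product is $4$-colorable. See Zhu \cite{ZhuSurvey} for a survey.

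These counterexamples are highly structured, and they leave open whether (\ref{hed}) holds for typical graphs. The positive results above do not decide this. With high probability (whp), meaning with probability tending to $1$ as $n\to\infty$, the random graph $G_{n,1/2}$ has chromatic number $(1+o(1))n/(2\log_2 n)$ \cite{Bol}, while its cliques have size $O(\log n)$ and the topological bounds are also far too small (see \cite{Kahle}). The closest earlier result is Zhu's theorem \cite{ZhuFrac} that (\ref{hed}) holds for the fractional chromatic number $\chi_f$. Together with the bound $\chi_f(G)\ge n/\alpha(G)$, it shows that two copies of $G_{n,1/2}$ satisfy (\ref{hed}) up to a factor $1-o(1)$. However, $n/\alpha(G_{n,1/2})$ falls short of $\chi(G_{n,1/2})$ by an amount of order $n/\log^2 n$ (see \cite{Heckel1}). To our knowledge, exact equality was not known even for two independent copies of $G_{n,1/2}$.

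Our main theorem gives exact equality, and it allows the second factor to be chosen by an adversary who has seen the first.

\begin{thm}\label{main}
Let $p=p(n)\in(0,1)$ and set $w=\dfrac{\ln n}{p(1-p)}$. Then whp $G=G_{n,p}$ has both of the following properties.
\begin{itemize}
\item[i.] Every graph $H$ with at most $n^2/w^{100}$ vertices satisfies
\[\chi(G\times H)=\min\{\chi(G),\chi(H)\}.\]
\item[ii.] Every graph $H$ with $N\ge3$ vertices satisfies
\[\chi(G\times H)\ge\min\{\chi(H),\ \chi(G)-w^{40}\ln N\}.\]
\end{itemize}
\end{thm}

\noindent
For constant $p$ we have $w=\Theta(\ln n)$, so part i covers all graphs $H$ with at most $n^{2-\epsilon}$ vertices. Applying it to the larger of two random graphs gives the following.

\begin{corollary}\label{pairs}
Let $p,p'\in(0,1)$ be constants and let $1\le m\le n$. If $G=G_{n,p}$ and $H=G_{m,p'}$, with any joint distribution, then (\ref{hed}) holds whp. In particular, Hedetniemi's conjecture is true for almost all pairs of graphs on $n$ vertices.
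\end{corollary}

\noindent
We have not tried to optimize the exponents $100$ and $40$. Theorem~\ref{main} does not give exact equality for all $H$ of larger order; we return to this in the Conclusion.

The proof needs no precise estimate of $\chi(G_{n,p})$, which is important because this number is not concentrated on a bounded interval \cite{Heckel2}. Following \cite{ES}, we regard a coloring of $G\times H$ with $c<\chi(G)$ colors as a family of improper colorings of $G$, one for each vertex of $H$. We use this family to color $H$. A vertex of $H$ whose coloring has a very large class simply takes the color of that class. We call the other vertices {\em flat}, and it turns out to be enough to show that they span a subgraph of small fractional chromatic number. The flat vertices whose colorings have many defects are handled by a random construction of independent sets. For the remaining flat vertices, a recoloring argument based on Hall's theorem shows that each of their neighborhoods has small chromatic number.

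Section~2 collects the properties of $G_{n,p}$ that we use, gives the reduction to flat vertices, and proves two technical lemmas. Sections~3 and~4 treat flat vertices with many and with few defects, respectively. Theorem~\ref{main} is deduced in Section~5, and Section~6 lists some open problems.

Throughout, $q=1-p$, $V=V(G)$, and $n$ is sufficiently large. Graphs have at least one vertex. Both parts of Theorem~\ref{main} are trivial if $w^{10}>n$, so we assume that $w^{10}\le n$. We will often use the inequalities
\begin{equation}\label{basic}
w\ge4\ln n,\qquad q^{-1}\le w,\qquad q^{w}\le e^{-pw}\le 1/n .
\end{equation}

\section{Preliminaries}

We first isolate two properties of the random graph. The rest of the proof applies to any graph that has them.

\subsection{Two properties of $G_{n,p}$}

For $A\subseteq V$, let $A^\perp$ be the set of vertices of $G$ that have no neighbor in $A$. The set $A^\perp$ may meet $A$; indeed, $A$ is independent if and only if $A\subseteq A^\perp$. The second property below is the usual greedy bound, as in \cite{GM}.

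\begin{lem}\label{typical}
Whp $G=G_{n,p}$ has the following properties.
\begin{itemize}
\item[(P1)] Every $A\subseteq V$ satisfies $|A^\perp|\le 2nq^{|A|}+w^2$.
\item[(P2)] For every integer $s\ge1$, every set of at least $w^4q^{-s}$ vertices contains an independent set of size $s$.
\end{itemize}
\end{lem}

\begin{proof}
Let $|A|=a\le\lceil w\rceil$. The variable $X=|A^\perp\setminus A|$ is binomial with mean at most $nq^a$, so $\EE[e^X]\le\exp(2nq^a)$. By Markov's inequality,
\[\PP\big[X\ge 2nq^a+(a+1)\ln n\big]\le n^{-a-1}.\]
A union bound shows that, with probability at least $1-(w+2)/n$, all such sets $A$ satisfy
\[|A^\perp|\le 2nq^a+(a+1)\ln n+a\le 2nq^a+w^2-2 .\]
For $a=\lceil w\rceil$ the right side is at most $w^2$ by (\ref{basic}). Since $A^\perp$ shrinks as $A$ grows, (P1) holds for larger sets too.

Next let $W$ be a set of $u\ge w^4/4$ vertices. The number of non-adjacent pairs in $W$ is binomial with mean $\mu=q\binom u2$. By the Chernoff bound, it is less than $(1-\frac1{2w})\mu$ with probability at most
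\[\exp\left(-\frac{qu(u-1)}{16w^2}\right)\le n^{-2u},\]
where we used $(\ln n)/q\le w$ and $u-1\ge32w^3$. Summing over $W$, we see that whp every set of $u\ge w^4/4$ vertices contains a vertex that is non-adjacent to at least $(1-1/w)qu$ other vertices of the set.

Now suppose that $|W|\ge w^4q^{-s}$. Then $s<w$ by (\ref{basic}). Choose a vertex as above, pass to its non-neighbors in $W$, and repeat. After $j<s$ steps, at least $(1-1/w)^jq^j|W|\ge w^4/4$ vertices remain. So we can choose $s$ vertices, and they form an independent set.
\end{proof}

From now on $G$ is a fixed graph satisfying (P1) and (P2). Removing independent sets of size $s$ while (P2) applies, and giving each remaining vertex its own color, we obtain
\begin{equation}\label{greedy}
\chi(G[W])\le \frac{|W|}{s}+w^4q^{-s}\qquad\text{for all } W\subseteq V \text{ and all integers } s\ge1 .
\end{equation}

\subsection{Flat vertices}

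In the rest of Section~2, and in Sections~3 and~4, $H$ is a graph on $N$ vertices and
\[f:V\times V(H)\to[c]\]
is a proper coloring of $G\times H$, where $c<\chi(G)$. Our goal is to prove that $\chi(H)\le c$.

The {\em classes} of a vertex $h\in V(H)$ are the $c$ sets
\[A_i(h)=\{v\in V: f(v,h)=i\},\qquad i\in[c].\]
They partition $V$, and some of them may be empty. Since $f$ is proper,
\begin{equation}\label{adj}
A_i(h')\subseteq A_i(h)^\perp\qquad\text{for all } hh'\in E(H)\text{ and } i\in[c].
\end{equation}
A class is {\em defective} if it is not independent in $G$. As $c<\chi(G)$, every vertex of $H$ has a defective class.

Let $\sigma$ be the largest integer such that $q^{-\sigma}\le n/w^7$. By (\ref{basic}),
\begin{equation}\label{sigma}
1\le\sigma\le w\qquad\text{and}\qquad w^7\le nq^\sigma\le w^8 .
\end{equation}
Call a class {\em large} if it has at least $\sigma$ vertices, and {\em huge} if it has more than $w^9$ vertices. Huge classes are large. By (P1) and (\ref{sigma}),
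\begin{equation}\label{large}
|A^\perp|\le w^9\qquad\text{for every large class } A .
\end{equation}
A vertex of $H$ is {\em flat} if none of its classes is huge. Let $F$ be the set of flat vertices.

Recall that a graph has fractional chromatic number at most $K$ if and only if it has a random independent set that contains each vertex with probability at least $1/K$. We write $\chi_f(X)$ for the fractional chromatic number of $H[X]$, with $\chi_f(\emptyset)=0$. Then $\chi_f(X\cup Y)\le\chi_f(X)+\chi_f(Y)$ and $\chi_f(X)\le\chi(H[X])$.

The next lemma is the source of exactness in Theorem~\ref{main}. It shows that the flat vertices, provided that they have small fractional chromatic number, require no new colors at all.

\begin{lem}\label{reduction}
If $\chi_f(F)\cdot 2w^{10}\ln N<n$, then $\chi(H)\le c$.
\end{lem}

\begin{proof}
By (\ref{greedy}) with $s=\sigma$, we have $c<\chi(G)\le n/\sigma+n/w^3$. Hence, for any $h$, the classes of $h$ that are not large contain at most
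\[(\sigma-1)c\le n-\frac n\sigma+\frac{n}{w^2}\le n-\frac n{2w}\]
vertices. It follows that every flat vertex has at least $n/(2w^{10})$ large classes.

Suppose that $F\ne\emptyset$. Take a random independent set of $H[F]$ that contains each vertex with probability at least $1/\chi_f(F)$, and let $I_1,\dots,I_c$ be independent copies of it. For $h\in F$, the probability that there is no $i$ such that $A_i(h)$ is large and $h\in I_i$ is at most
\[\exp\left(-\frac{n}{2w^{10}\chi_f(F)}\right)<\frac1N .\]
So we can fix $I_1,\dots,I_c$ such that every flat vertex has such an index $i$. Use this index as its color.

Give each vertex outside $F$ the index of one of its huge classes. Suppose that adjacent vertices $h,h'$ receive the same color $i$. They are not both flat, as $I_i$ is independent. So we may assume that $A_i(h')$ is huge. But $A_i(h)$ is large, and then (\ref{adj}) and (\ref{large}) give $|A_i(h')|\le w^9$, a contradiction.
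\end{proof}

\subsection{Two technical lemmas}

For $h\in V(H)$ and an integer $s\ge1$, define
\begin{align*}
k_s(h)&=\big|\{i\in[c]: |A_i(h)|<s\}\big|,\\
t_s(h)&=\big|\{i\in[c]: |A_i(h)|\ge s\text{ and }A_i(h)\text{ is defective}\}\big|.
\end{align*}
Small classes use colors inefficiently. If there were too many of them, we could recolor their union with fewer colors and spend the savings on the defective classes. The first lemma makes this precise.

\begin{lem}\label{small}
If $h$ is flat and $1\le s\le\sigma$, then
\begin{equation}\label{deficit}
\chi(G)-c+\frac{k_s(h)}{s}\le w^4q^{-s}+w^9t_s(h).
\end{equation}
In particular,
\begin{equation}\label{ks}
k_s(h)\le w^{10}\big(q^{-s}+t_s(h)\big).
\end{equation}
\end{lem}

\begin{proof}
Write $k=k_s(h)$ and $t=t_s(h)$. We construct a proper coloring of $G$. Keep the $c-k-t$ independent classes of size at least $s$. The $t$ defective classes of size at least $s$ contain at most $w^9t$ vertices, and we give each of these vertices its own color. The remaining classes contain at most $(s-1)k$ vertices, so by (\ref{greedy}) their union can be colored with at most $k-k/s+w^4q^{-s}$ colors. Adding the three counts gives (\ref{deficit}). Inequality (\ref{ks}) follows because $\chi(G)>c$ and $s\le w$.
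\end{proof}

The second lemma is a standard argument of Wigderson \cite{Wig}.

\begin{lem}\label{local}
Let $K\ge1$. If a graph has at most $N$ vertices and each of its neighborhoods has chromatic number at most $K$, then its chromatic number is at most $3\sqrt{NK}$.
\end{lem}

\begin{proof}
Put $D=\sqrt{NK}$. While the remaining graph has a vertex with at least $D$ neighbors, color these neighbors with at most $K$ new colors and delete them. There are at most $N/D$ rounds, so this uses at most $D$ colors. The graph that is left has maximum degree less than $D$, and it can be colored with at most $D+1\le2D$ further colors.
\end{proof}

\section{Flat vertices with many defects}

In this section and the next we fix an integer $s$ with $1\le s\le\sigma$, and we set
\[x=q^{-s},\qquad F_1=\{h\in F: t_s(h)\ge x\},\qquad F_2=F\setminus F_1 .\]
The following bound does not depend on the order of $H$.

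\begin{prop}\label{many}
We have $\chi_f(F_1)\le w^{14}n/x$.
\end{prop}

By (\ref{adj}), the sets $A_i(h)^\perp$ contain the classes of all neighbors of $h$. We begin by bounding the sizes of these sets.

\begin{lem}\label{perp}
Let $h\in F_1$, and write $A_i=A_i(h)$ and $t=t_s(h)$. Then
\begin{itemize}
\item[(a)] $k_s(h)\le2w^{10}t$;
\item[(b)] $|A_i^\perp|\le3n/x$ whenever $|A_i|\ge s$;
\item[(c)] $\displaystyle\sum_{i:\,|A_i|\ge s}|A_i^\perp|\le 7w^{12}nt/x$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from (\ref{ks}), as $x\le t$. If $r\le\sigma$, then $nq^r\ge w^7$, so by (P1) every set $A$ of size at least $r$ has $|A^\perp|\le3nq^r$. The case $r=s$ is part (b).

For part (c), first let $s\le r<\sigma$. Since $t_{r+1}(h)\le t$ and $q^{-1}\le w$, inequality (\ref{ks}) shows that the number of classes of size exactly $r$ is at most
\[k_{r+1}(h)\le w^{10}\big(wq^{-r}+t\big).\]
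These classes contribute at most
\[3nw^{10}(w+tq^r)\le3nw^{10}(w+t/x)\le6w^{11}nt/x\]
to the sum. There are at most $w$ such values of $r$. By (\ref{large}), the large classes contribute at most $cw^9\le nw^9\le w^{12}nt/x$.
\end{proof}

We now construct a random independent set. We mark some pairs consisting of a color and a vertex of $G$, and accept $h$ if it uses a marked pair while no neighbor of $h$ could use one. This is a variant of the random selection used for local colorings \cite{EFHKRS,KPS}. Here the marks are chosen in two stages, so that a very small class, for which $A^\perp$ may be all of $V$, is unlikely to receive any mark.

\begin{proof}[Proof of Proposition~\ref{many}]
Partition $F_1$ into the sets
\[F_1(\tau)=\{h\in F_1:\tau\le t_s(h)<2\tau\},\qquad \tau=x,2x,4x,\dots .\]
At most $\log_2n+1\le w$ of these sets are nonempty. Fix $\tau$, and let
\[\pi=\frac1{8w^{12}\tau},\qquad \zeta=\frac{x}{6n}.\]
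Independently for each $i\in[c]$, choose a random set $Z_i\subseteq V$ as follows. With probability $1-\pi$, let $Z_i=\emptyset$. Otherwise, put each vertex in $Z_i$ independently with probability $\zeta$.

Say that a color $i$ is {\em bad} for $h$ if $Z_i$ meets $A_i(h)^\perp$. Say that $i$ is {\em good} for $h$ if $Z_i$ meets $A_i(h)$ and does not meet $A_i(h)^\perp$. Let $I$ be the set of $h\in F_1(\tau)$ that have at least one good color and no bad color. If $hh'\in E(H)$, then by (\ref{adj}) every color that is good for $h'$ is bad for $h$. Therefore $I$ is independent in $H$.

Fix $h\in F_1(\tau)$, and write $A_i=A_i(h)$ and $t=t_s(h)$. Let $\beta_i$ and $\gamma_i$ be the probabilities that $i$ is bad and good for $h$, respectively. We have $\beta_i\le\pi\min\{1,\zeta|A_i^\perp|\}$. Parts (a) and (c) of Lemma~\ref{perp} give
\[\sum_{i=1}^c\beta_i\le\pi\left(2w^{10}t+\frac76w^{12}t\right)\le2\pi w^{12}t\le\frac12 ,\]
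and so $\prod_i(1-\beta_i)\ge1/2$.

If $A_i$ is defective, then it has a vertex $v\notin A_i^\perp$. The color $i$ is good whenever $Z_i$ contains $v$ and avoids $A_i^\perp$. Hence, by part (b) of Lemma~\ref{perp}, each of the $t\ge\tau$ defective classes of size at least $s$ has
\[\gamma_i\ge\pi\zeta\big(1-\zeta|A_i^\perp|\big)\ge\pi\zeta/2 .\]
Different colors behave independently, and $0\le1-\beta_i-\gamma_i\le(1-\beta_i)(1-\gamma_i)$. Thus
\begin{align*}
\PP[h\in I]&=\prod_{i=1}^c(1-\beta_i)-\prod_{i=1}^c(1-\beta_i-\gamma_i)\\
&\ge\left(\prod_{i=1}^c(1-\beta_i)\right)\left(1-\prod_{i=1}^c(1-\gamma_i)\right)\\
&\ge\frac12\left(1-e^{-\tau\pi\zeta/2}\right)\ \ge\ \frac{\tau\pi\zeta}{8}\ =\ \frac{x}{384\,w^{12}n},
\end{align*}
where we used $1-e^{-y}\ge y/2$ for $0\le y\le1$. It follows that $\chi_f(F_1(\tau))\le384w^{12}n/x$. Summing over $\tau$ gives $\chi_f(F_1)\le384w^{13}n/x\le w^{14}n/x$.
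\end{proof}

\section{Flat vertices with few defects}

We now turn to $F_2$. This is where the quadratic bound on $N$ in part i of Theorem~\ref{main} comes from.

\begin{prop}\label{few}
We have $\chi_f(F_2)\le13\,w^{11}x\sqrt N$.
\end{prop}

The main step is the lemma below, whose proof uses only the assumption $c<\chi(G)$. It splices together the colorings of $G$ that belong to two adjacent vertices of $H$, a familiar device in work on Hedetniemi's conjecture (see \cite{ZhuSurvey}). We first apply Hall's theorem in order to limit the number of colors that matter.

\begin{lem}\label{nbhd}
Let $h\in V(H)$, and suppose that the defective classes of $h$ contain $b$ vertices in total. Then the neighborhood of $h$ in $H$ has chromatic number at most $2b^2$.
\end{lem}

\begin{proof}
Write $A_i=A_i(h)$. Let $J$ be the set of indices of the defective classes, and let $U=\bigcup_{i\in J}A_i$. Then $|U|=b$ and $|J|\le b/2$. For $v\in U$ and $Y\subseteq U$, define
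\[\Lambda(v)=\{i\in[c]\setminus J: v\in A_i^\perp\},\qquad \Lambda(Y)=\bigcup_{v\in Y}\Lambda(v).\]
Choose $Z\subseteq U$ maximal under inclusion subject to $|\Lambda(Z)|\le|Z|$. Such a set exists, as the empty set satisfies the inequality. By maximality, every nonempty $Y\subseteq U\setminus Z$ satisfies
\[|\Lambda(Y)\setminus\Lambda(Z)|=|\Lambda(Y\cup Z)|-|\Lambda(Z)|>|Y| .\]
By Hall's theorem, there are distinct colors $\lambda(v)\in\Lambda(v)\setminus\Lambda(Z)$ for $v\in U\setminus Z$.

Let $h'$ be a neighbor of $h$. If $v\in Z$ and $f(v,h')=i$, then $v\in A_i^\perp$ by (\ref{adj}). Hence
\begin{equation}\label{range}
f(v,h')\in J\cup\Lambda(Z)\qquad\text{for all } v\in Z .
\end{equation}
Define $g:V\to[c]$ by
\[g(v)=\begin{cases}f(v,h)&\text{if } v\notin U,\\ \lambda(v)&\text{if } v\in U\setminus Z,\\ f(v,h')&\text{if } v\in Z.\end{cases}\]
We claim that $g(u)\ne g(v)$ for every edge $uv$ of $G$ that does not lie inside $Z$. Up to symmetry there are four cases.
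\begin{enumerate}
\item If $u,v\notin U$, then the claim holds because the classes that contain them are independent.
\item If $u\notin U$ and $v\in U$, let $i=g(v)$. Then $v\in A_i^\perp$, either by the definition of $\Lambda(v)$ or by (\ref{adj}). So $u\notin A_i$, and $g(u)\ne i$.
\item If $u,v\in U\setminus Z$, then $\lambda(u)\ne\lambda(v)$.
\item If $u\in U\setminus Z$ and $v\in Z$, then $g(u)\notin J\cup\Lambda(Z)$, while $g(v)\in J\cup\Lambda(Z)$ by (\ref{range}).
\end{enumerate}
Since $c<\chi(G)$, the coloring $g$ is not proper. So there is an edge $uv$ inside $Z$ with $f(u,h')=f(v,h')$. Choose one such edge and one of its ends $v$, and give $h'$ the label $(v,f(v,h'))$.

Suppose that two neighbors $h',h''$ of $h$ have the same label $(v,i)$. Then $f(v,h'')=i$, and $f(u,h')=i$ for some neighbor $u$ of $v$. As $f$ is proper, $h'$ and $h''$ are not adjacent. So the labels form a proper coloring of the neighborhood of $h$. By (\ref{range}), the number of labels is at most
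\[|Z|\big(|J|+|\Lambda(Z)|\big)\le b\,(b/2+b)\le2b^2 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{few}]
Let $h\in F_2$. Then $t_s(h)<x$, and (\ref{ks}) gives $k_s(h)\le2w^{10}x$. Since $h$ is flat, its defective classes contain at most
\[s\,k_s(h)+w^9t_s(h)\le3w^{11}x\]
vertices. By Lemma~\ref{nbhd}, every neighborhood in $H[F_2]$ has chromatic number at most $18w^{22}x^2$. Lemma~\ref{local} now gives $\chi(H[F_2])\le3\sqrt{18}\,w^{11}x\sqrt N\le13\,w^{11}x\sqrt N$.
\end{proof}

\section{Lower bounds on $\chi(G\times H)$}

We can now prove Theorem~\ref{main}. By Lemma~\ref{typical}, we may assume that $G$ satisfies (P1) and (P2). Let $H$ be a graph on $N$ vertices, let $c=\chi(G\times H)$, and fix a proper $c$-coloring $f$ of $G\times H$.

\begin{proof}[Proof of part i]
It suffices to show that $c<\chi(G)$ implies $\chi(H)\le c$, so assume that $c<\chi(G)$. Since $1\le N\le n^2/w^{100}$, we have $w^{50}\le n$. Let $s$ be the least positive integer such that $x=q^{-s}\ge w^{26}$. Then $x\le w^{27}\le n/w^7$, so $s\le\sigma$. Propositions~\ref{many} and~\ref{few} give
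\[\chi_f(F)\le\frac{w^{14}n}{w^{26}}+13\,w^{38}\cdot\frac{n}{w^{50}}=\frac{14n}{w^{12}} .\]
Also $2\ln N\le4\ln n\le w$. Therefore
\[\chi_f(F)\cdot2w^{10}\ln N\le14n/w<n,\]
and Lemma~\ref{reduction} shows that $\chi(H)\le c$.
\end{proof}

\begin{proof}[Proof of part ii]
Assume that $c<\chi(G)-w^{40}\ln N$. We must show that $\chi(H)\le c$. The assumption implies that $w^{40}\ln N<n$. Let $s$ be the least positive integer such that $x=q^{-s}\ge w^{25}\ln N$. Then $x\le w^{26}\ln N\le n/w^7$, so again $s\le\sigma$.

If there were a vertex $h\in F_2$, then (\ref{deficit}) would give
\[\chi(G)-c\le w^4x+w^9x\le2w^{35}\ln N,\]
contrary to our assumption. Hence $F=F_1$, and Proposition~\ref{many} gives
\[\chi_f(F)\cdot2w^{10}\ln N\le\frac{n}{w^{11}\ln N}\cdot2w^{10}\ln N<n .\]
Lemma~\ref{reduction} completes the proof.
\end{proof}

\section{Conclusion}

We have shown that Hedetniemi's formula is exact for a dense random graph and any second factor of up to nearly quadratic order. For constant $p$ and second factors of quasi-polynomial order, it holds up to a polylogarithmic additive error. Several questions remain.

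\begin{itemize}
\item Can the bound on the order of $H$ be removed? That is, does $G=G_{n,1/2}$ whp satisfy (\ref{hed}) for {\em every} graph $H$? We expect that it does, but we have not proved this. The order of $H$ enters our argument in two places. The union bound in Lemma~\ref{reduction} costs only a factor $\ln N$. The real restriction is the factor $\sqrt N$ in Proposition~\ref{few}, which concerns colorings of $G$ that are proper outside a small set of vertices. To reach all $H$ of polynomial order, it would suffice to show that $\chi_f(F_2)\le n/w^{12}$ for the choice of $s$ in the proof of part i.

\item Part i covers second factors with $n$ vertices when $n^{-\gamma}\le p\le1-n^{-\gamma}$ and $\gamma<1/100$ is constant. Better bookkeeping would widen this range, but our estimates lose powers of $1/p$ and say nothing when $p$ is close to $1/n$. It would be interesting to determine the full range of $p$ in which the analogous statement holds.

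\item Once (P1) and (P2) are known, the proof makes no further use of randomness in $G$. Spectral information alone is too weak to give (P1). Do explicit pseudorandom graphs, such as the Paley graphs, satisfy (\ref{hed}) with every graph of at most the same order?
\end{itemize}

\end{document}
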